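\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ic}{{}^{\rm ic}}
\newcommand{\hD}{\widehat D}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sect}[1]{\par\bigskip\bigskip\noindent\textbf{#1}\par\nopagebreak\bigskip}
\newenvironment{stat}[1]{\par\bigskip\noindent #1\ \itshape}{\par\bigskip}
\newenvironment{pf}{\par\emph{Proof}.\ }{\hfill$\square$\par\bigskip}

\begin{document}

\noindent{\Large\bf The Exact Scope of the Sum and Chain Rules for Maximal Monotone Operators\par}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.} Let $X,Y$ be separable Banach spaces and let $L:X\to Y$ be linear bounded. We prove that $L^*ML$ is maximal monotone for every maximal monotone $M$ satisfying the usual qualification constraint iff $L$ is onto or weakly compact. Similarly, a maximal monotone $B$ has a maximal sum with every qualified maximal monotone $A$ iff $B$ is affine skew or the domain of its Fitzpatrick function projects onto a countable union of weakly compact subsets of $X$. Separability plays no role in the sufficiency parts and can be considerably relaxed in the necessity parts. In arbitrary Banach spaces we also show that the qualified compositions $L^*ML$ are exactly the non-empty operators having a representative majorized by its own conjugate.

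\sect{1. Introduction}

\noindent Rockafellar [11] proved that, in a reflexive Banach space, the sum of two maximal monotone operators $A,B$ is maximal monotone when $D(A)\cap\inte D(B)\ne\emptyset$. For the companion rule concerning the composition $L^*ML$ with a linear bounded $L$ see Penot [9]. Without reflexivity, such rules were obtained by restricting the operators. Voisei [16] proved them for operators with closed convex domains or convex graphs, and showed that qualified sums and compositions are always representable. Domains with non-empty interior or relative interior were treated by Borwein [1] and by Voisei and Z\u alinescu [17]; see [2,15] for other classes. In 2026 Yang [18] disproved the unrestricted sum rule. His counterexamples use special second summands, such as rank-one maps and normal cones, in spaces having $c_0$ or $\ell^1$ as a subspace or quotient. A simplified example was given by Bo\c t [3].

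It remains to find out when the rules do hold. Typically one of the data is known explicitly, namely the map $L$ or the perturbation $B$, and one wants a rule valid for every qualified choice of the other. Two algebraic cases are classical: $L$ onto, and $B$ affine skew (Bauschke, see [12, Theorem 39.1]). We prove that the only other case is weak compactness:

\begin{center}
\begin{tabular}{|l|}
\hline
Chain rule for $L$ $\iff$ $L$ is onto or weakly compact\\
Sum rule for $B$ $\iff$ $B$ is affine skew or $P_XD(h_B)$ is $\sigma$-weakly compact\\
\hline
\end{tabular}
\end{center}

\noindent Here $h_B$ is the Fitzpatrick function of $B$. Both equivalences hold in all spaces with a weakly-star sequentially compact dual ball, in particular in separable, weakly compactly generated, and Asplund spaces. They hold in arbitrary Banach spaces when $R(L)$ is closed, respectively when $D(B)$ has a non-empty relative interior. We also describe exactly which operators arise as qualified compositions. This identifies the form of Voisei's representability theorem that admits a converse.

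Sufficiency is a short deduction from a theorem of Marques Alves and Svaiter [8]. The main work is in the necessity. The obstruction we use is that of Yang and Bo\c t: infinitely many triangular blocks, of a kind going back to Gossez [6], are each forced to carry a unit mass. However, $R(L)$ or $D(B)$ is now prescribed. It may be dense, so that it is hard to avoid, and at the same time so small that the qualification constraint forces the other domain to be very large. We deal with this by replacing the linear blocks with increments of a running maximum. These are monotone on any Banach space and can be switched off outside any closed convex set.

Section 2 fixes the notation and lists the known results we use. Section 3 proves the sufficiency and Section 4 contains the construction. The two characterizations are Theorems 5.2 and 5.5. The description of the compositions is given in Section 6.

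\sect{2. Representatives and qualification constraints}

All spaces are real Banach spaces, $\mathbb B_X$ is the closed unit ball of $X$, and operators are identified with their graphs. We use the notation of [16]. On $Z=X\times X^*$, endowed with the weak$\times$weakly-star topology, let
\[
p(x,x^*)=\la x,x^*\ra,\qquad (x,x^*)\cdot(u,u^*)=\la x,u^*\ra+\la u,x^*\ra .
\]
For $f:Z\to\R\cup\{\infty\}$ put $D(f)=\{f<\infty\}$ and
\[
f^\circledast(x^{**},x^*)=\sup\{\la u,x^*\ra+\la u^*,x^{**}\ra-f(u,u^*);\ (u,u^*)\in Z\},
\]
for $(x^{**},x^*)\in X^{**}\times X^*$. The restriction of $f^\circledast$ to $Z$ is denoted by $f^*$.

A \emph{representative} of $A\subset Z$ is a proper convex lower semicontinuous $h\ge p$ with $A=\{h=p\}$. The Fitzpatrick and Penot functions of $A\neq\emptyset$ are
\[
h_A(z)=\sup_{a\in A}\{z\cdot a-p(a)\}=p(z)-\inf_{a\in A}p(z-a),\qquad \varphi_A=h_A^* .
\]
We write $\hD(A)=P_XD(h_A)$, where $P_X$ is the projection onto $X$. If $A$ is maximal monotone then $h_A\le\varphi_A$ are representatives of $A$, $\varphi_A^*=h_A$ (see [5] and [16, Sections 2, 3]), and
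\begin{equation}\label{dom}
\co D(A)\subset P_XD(\varphi_A)\subset\hD(A)\subset\overline{\rm aff}\,D(A).
\end{equation}
The last inclusion holds because the values of $A$ are invariant under the addition of functionals which are constant on $D(A)$.

For $S\subset X$, the relation $x\in\ic S$ means that ${\rm aff}\,S$ is closed and that, for each $y\in{\rm aff}\,S$, we have $x+t(y-x)\in S$ for all small $t\ge0$.

\bigskip
\noindent DEFINITION 2.1. The \emph{chain rule holds for} a linear bounded $L:X\to Y$ if $L^*ML$ is maximal monotone for every maximal monotone $M:Y\rightrightarrows Y^*$ with
\begin{equation}\label{cqL}
0\in\ic(R(L)-\hD(M)).
\end{equation}
The \emph{sum rule holds for} a maximal monotone $B:X\rightrightarrows X^*$ if $A+B$ is maximal monotone for every maximal monotone $A:X\rightrightarrows X^*$ with
\begin{equation}\label{cqB}
0\in\ic(\hD(A)-\hD(B)).
\end{equation}

These are the constraints of [16, Corollaries 5.5, 5.6]. By (\ref{dom}), they follow from the same constraints with $D$ in place of any occurrence of $\hD$.

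We call $B$ \emph{affine skew} if $Bx=B_0x+x_0^*$, $x\in X$, where $B_0:X\to X^*$ is linear and $\la x,B_0x\ra=0$ for all $x$. A set is \emph{$\sigma$-weakly compact} if it is a countable union of weakly compact sets.

We say that $X$ has \emph{property} (s) if $\mathbb B_{X^*}$ is weakly-star sequentially compact. This property passes to closed subspaces, to $X\times\R$, and to $\overline{R(L)}$ for every linear bounded $L:X\to Y$.

The following facts are known.

\begin{stat}{THEOREM 2.2.}
($\alpha$) {\rm([8, Corollary 4.4])} Let $f:Z\to\R\cup\{\infty\}$ be convex, with $f\ge p$ and $f^\circledast(x^{**},x^*)\ge\la x^*,x^{**}\ra$ in $X^{**}\times X^*$. Then $\{f^*=p\}$ is maximal monotone.

($\beta$) {\rm([13, Theorem 2.2], [10, Theorem 1])} If $B$ is maximal monotone then $\inte\hD(B)=\inte D(B)$, and $B$ is locally bounded at every point of this set.
\end{stat}

For $L:X\to Y$ linear bounded and $f:Y\times Y^*\to\R\cup\{\infty\}$ let
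\[
f_L(x,x^*)=\inf\{f(Lx,y^*);\ L^*y^*=x^*\}.
\]
If $f$ is convex and $f\ge p$ then the same is true of $f_L$. The next formula is the one behind [16, Theorem 5.1].

\begin{stat}{LEMMA 2.3.}
If $f$ is proper convex lower semicontinuous and $0\in\ic(R(L)-P_YD(f))$ then, with $\min\emptyset=\infty$,
\[
(f_L)^\circledast(x^{**},x^*)=\min\{f^\circledast(L^{**}x^{**},y^*);\ L^*y^*=x^*\}.
\]
In particular $(f_L)^*=(f^*)_L$, and the infimum defining $(f^*)_L$ is attained when finite.
\end{stat}

\begin{pf}
Let $J(x,y^*)=(Lx,y^*)$ on $X\times Y^*$. The left-hand side is the Banach space conjugate of $f\circ J$ at $(x^*,L^{**}x^{**})$, and $R(J)-D(f)=(R(L)-P_YD(f))\times Y^*$. Since $0\in\ic(R(J)-D(f))$, the conjugate of $f\circ J$ at a point is the minimum of the conjugate of $f$ over the preimage of that point under $J^*$ (see [19, Theorem 2.8.3]).
\end{pf}

\begin{stat}{LEMMA 2.4.}
Let $T\ne\emptyset$ be monotone and $\tau\in X^*$. If $D(T)\subset\{\tau<1\}$ and $\tau(x)=2$ for some $x\in\hD(T)$ then $T$ is not maximal monotone.
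\end{stat}

\begin{pf}
Let $h_T(x,x^*)<\infty$. For $(a,a^*)\in T$ and $t>0$ we have
\[
\la x-a,x^*+t\tau-a^*\ra\ge p(x,x^*)-h_T(x,x^*)+t .
\]
So $(x,x^*+t\tau)$ is monotonically related to $T$ for large $t$, while $x\notin D(T)$.
\end{pf}

\sect{3. The rules under weak compactness}

\begin{stat}{LEMMA 3.1.}
Let $L:X\to Y$ be linear bounded and let $M$ be maximal monotone and satisfy {\rm(\ref{cqL})}. If $h_M^\circledast(L^{**}x^{**},y^*)=\infty$ whenever $L^{**}x^{**}\notin Y$ then $L^*ML$ is maximal monotone.
\end{stat}

\begin{pf}
Let $f=(h_M)_L\ge p$. If $f^\circledast(x^{**},x^*)<\infty$ then, by Lemma 2.3, $y:=L^{**}x^{**}\in Y$ and there is $y^*$ with $L^*y^*=x^*$ and
\[
f^\circledast(x^{**},x^*)=\varphi_M(y,y^*)\ge\la y,y^*\ra=\la x^*,x^{**}\ra .
\]
By Theorem 2.2 ($\alpha$), $\{f^*=p\}$ is maximal monotone. This set equals $L^*ML$ because $f^*=(\varphi_M)_L$ with attained infimum.
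\end{pf}

For a maximal monotone $B$ and $k\ge1$ let
\[
K_k(B)=\{x\in k\mathbb B_X;\ h_B(x,x^*)\le k\ \text{for some}\ x^*\in k\mathbb B_{X^*}\}.
\]
These sets are bounded, convex, and, by the Alaoglu Theorem, closed. They increase to $\hD(B)$.

\begin{stat}{THEOREM 3.2.}
Let $X,Y$ be arbitrary Banach spaces.

($\alpha$) If $L:X\to Y$ is onto or weakly compact then the chain rule holds for $L$.

($\beta$) If $B$ is maximal monotone and either $B$ is affine skew or $\hD(B)$ is $\sigma$-weakly compact then the sum rule holds for $B$.
\end{stat}

\begin{pf}
($\alpha$) If $L$ is weakly compact then $L^{**}(X^{**})\subset Y$ and Lemma 3.1 applies. The case where $L$ is onto is well known. If $(x,x^*)$ is monotonically related to $L^*ML$ then $x^*$ vanishes on ${\rm Ker}\,L$. Hence $x^*=L^*y^*$, and $(Lx,y^*)$ is monotonically related to $M$, so it belongs to $M$.

($\beta$) If $B$ is affine skew then $(x,x^*)\mapsto(x,x^*+Bx)$ is a bijection of $Z$ which preserves $p(z-z')$ and maps $A$ onto $A+B$.

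Let $\hD(B)$ be $\sigma$-weakly compact. By the Baire Theorem, each non-empty $K_k(B)$ has a non-empty relatively open part contained in a weakly compact set. That part contains a homothetic copy of $K_k(B)$, so $K_k(B)$ is weakly compact.

Extend $\varphi_B$ by $\infty$ to a function $\tilde\varphi$ on $X^{**}\times X^*$. For $k\ge t$, the set $\{\tilde\varphi\le t\}\cap k(\mathbb B_{X^{**}}\times\mathbb B_{X^*})$ is a closed subset of the compact set $K_k(B)\times k\mathbb B_{X^*}\subset Z$. By the Krein--\v Smulian Theorem, $\tilde\varphi$ is weakly-star lower semicontinuous. Its conjugate on $Z$ is $h_B$, so $h_B^\circledast=\tilde\varphi$.

Now take $Y=X\times X$, $Lx=(x,x)$, and $M=A\times B$. Then $L^*ML=A+B$, condition (\ref{cqB}) is equivalent to (\ref{cqL}) (see [16, Proposition 5.2]), and
\[
h_M^\circledast(L^{**}x^{**},(u^*,v^*))=h_A^\circledast(x^{**},u^*)+h_B^\circledast(x^{**},v^*)=\infty\quad\text{for }x^{**}\notin X .
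\]
Lemma 3.1 gives the conclusion.
\end{pf}

\sect{4. Running maxima. Operators with prescribed holes}

\noindent DEFINITION 4.1. A \emph{triangular system} in a Banach space $E$ is a pair of bounded sequences $(c_m)_{m\ge1}\subset E$, $(e_n^*)_{n\ge1}\subset E^*$ such that
\begin{equation}\label{T1}
\la c_m,e_n^*\ra\le-1\ \text{ for } n\le m,\qquad \la c_m,e_n^*\ra=0\ \text{ for } n>m,
\end{equation}
\begin{equation}\label{T2}
\sup_n\,\la y,e_n^*\ra\ge0\ \text{ for every } y\in E.
\end{equation}
With it we associate the closed convex cone $C$ and the subspace $V$ given by
\[
C=\{y\in E;\ \la y,e_n^*\ra\le0\ \text{for all } n\},\qquad V=\bigcap_n{\rm Ker}\,e_n^* .
\]

Notice that $c_m\in C$ and $C+V=C$. The next lemma is a variant of the construction of James [7].

\begin{stat}{LEMMA 4.2.}
Let $K\subset E$ be bounded and not relatively weakly compact, and let $F\subset E$ be finite. There is a triangular system with $(c_m)\subset K$ and $F\subset V$. In addition, either or both of the following can be arranged:

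i) $e_n^*\to0$ weakly-star, provided that $E$ has property {\rm(s)};

ii) $\limsup_j\|u_j^*|_V\|\ge1/3$, for a given weakly-star null sequence $(u_j^*)$ of norm-one functionals.
\end{stat}

\begin{pf}
Take $\xi\in E^{**}\setminus E$ in the weak-star closure of $K$ and let $d=\dist(\xi,E)>0$. For every finite-dimensional subspace $E_0\subset E$, the norm of $\xi$ on $E_0^\perp$ equals $\dist(\xi,E_0)\ge d$.

In case ii), we have $\liminf_j\dist(u_j^*,G)\ge1/2$ for every finite-dimensional subspace $G\subset E^*$. Indeed, otherwise $\|u_j^*-g^*\|\le s<1/2$ along a subsequence, for some $g^*\in G$. Then $\|g^*\|\le s$ by weak-star lower semicontinuity, which gives the contradiction $1\le2s$. Recall that $\dist(u_j^*,G)$ is the norm of $u_j^*$ on the common kernel of $G$.

Hence, for $n=1,2,\dots$, we can choose successively:
\begin{itemize}
\item in case ii), $j_n\ge n$ and $v_n\in\mathbb B_E\cap\bigcap_{i<n}{\rm Ker}\,e_i^*$ with $\la v_n,u_{j_n}^*\ra\ge1/3$ (otherwise put $v_n=0$);
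\item $e_n^*$ vanishing on $F\cup\{v_1,\dots,v_n,c_1,\dots,c_{n-1}\}$, with $\la e_n^*,\xi\ra=-2$ and $\|e_n^*\|\le3/d$;
\item $c_n\in K$ with $\la c_n,e_i^*\ra\le-1$ for $i\le n$.
\end{itemize}
Then (\ref{T1}) holds, and every $e_n^*$ vanishes on $F$ and on all the $v_m$. A weak-star cluster point $e^*$ of $(e_n^*)$ vanishes on $F$ and on all the $v_m$ and $c_m$. Replacing $e_n^*$ by $e_n^*-e^*$ therefore preserves these properties and gives (\ref{T2}). For i), first pass to a subsequence of $(c_n,e_n^*)$ along which $(e_n^*)$ converges weakly-star.
\end{pf}

The following inequality is a discrete relative of the monotonicity inequality for the Skorokhod reflection problem (compare [14]).

\begin{stat}{LEMMA 4.3.}
Let $g_n:E\to\R$ be convex and $g_n'(y)\in\partial g_n(y)$, $n\ge1$. Assume that $\sup_ng_n(y)<\infty$ and $\sup_n\|g_n'(y)\|<\infty$ for each $y$. Let $G_0$ be a constant and $G_n=\max\{G_{n-1},g_n\}$. Then the operator
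\[
\Phi(y)=\sum_{n\ge1}\bigl(G_n(y)-G_{n-1}(y)\bigr)g_n'(y),\quad y\in E,
\]
is monotone.
\end{stat}

\begin{pf}
The series converges absolutely. Fix $x,y\in E$ and put $\mu_n=G_n-G_{n-1}\ge0$ and $d_n=G_n(x)-G_n(y)$, so that $d_0=0$. If $\mu_n(x)>0$ then $g_n(x)=G_n(x)$, hence
\[
\la x-y,g_n'(x)\ra\ge g_n(x)-g_n(y)\ge d_n .
\]
In the same way, $\mu_n(y)>0$ implies $\la y-x,g_n'(y)\ra\ge-d_n$. Therefore
\[
\la x-y,\Phi(x)-\Phi(y)\ra\ge\sum_nd_n\bigl(\mu_n(x)-\mu_n(y)\bigr)=\sum_nd_n(d_n-d_{n-1}).
\]
The partial sums of the last series are non-negative, because $2d_n(d_n-d_{n-1})\ge d_n^2-d_{n-1}^2$.
\end{pf}

For the rest of this section fix a triangular system in $E$ and non-empty closed convex sets $H_1\subset H_2\subset\cdots\subset E$. Let $r_k=10^{-k}$, $\rho_k=\dist(\cdot,H_k)$, and select $\rho_k'(y)\in\partial\rho_k(y)\subset\mathbb B_{E^*}$. Define the continuous functions
\[
G_{k,0}=r_k^2(\rho_k-r_k),\quad G_{k,n}=\max\{G_{k,n-1},e_n^*\},\quad \mu_{k,n}=r_k^{-3}(G_{k,n}-G_{k,n-1})\ge0 .
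\]
Apply Lemma 4.3 to the constant $-r_k^3$ and the sequence $G_{k,0},e_1^*,e_2^*,\dots$, and divide by $r_k^3$. We find that, for each $k$,
\begin{equation}\label{block}
y\mapsto r_k\rho_k(y)\rho_k'(y)+\sum_{n\ge1}\mu_{k,n}(y)e_n^*\quad\text{is monotone on }E.
\end{equation}
For $y\in C$ we have $\sup_n\la y,e_n^*\ra=0$ by (\ref{T2}). Thus $G_{k,n}(y)\to\max\{G_{k,0}(y),0\}$ and
\begin{equation}\label{mass}
\sum_{n\ge1}\mu_{k,n}(y)=\max\{0,\,1-\rho_k(y)/r_k\},\quad y\in C.
\end{equation}
Consider the set
\[
D_0=\{y\in C;\ \rho_k(y)\ge r_k\ \text{for all large }k\}
\]
and the operator $A_0=Q+U$ with domain $D_0$, where
\[
Q(y)=\sum_kr_k\rho_k(y)\rho_k'(y),\qquad U(y)=\sum_{k,n}\mu_{k,n}(y)e_n^* .
\]
Both series converge absolutely on $D_0$, the second by (\ref{mass}). By (\ref{block}), $A_0$ is monotone. Moreover,
\begin{equation}\label{QU}
\|Q(y)\|\le\rho_1(y),\qquad U(y)\in V^\perp,\qquad y\in D_0.
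\end{equation}
As usual, $N_C$ denotes the normal cone operator of $C$.

\begin{stat}{LEMMA 4.4.}
i) For every $y\in C\cap\bigcup_kH_k$ and $\Lambda>0$ there are $m\geq1$ and an open neighborhood $W$ of $y$ such that $\la c_m,U(y')\ra\le-\Lambda$ for all $y'\in W\cap D_0$.

ii) If $D(A')\cap V\ne\emptyset$ and $A$ is a monotone extension of $A'+N_C$ then $D(A)\subset C$.
\end{stat}

\begin{pf}
i) Since $\rho_k(y)=0$ for large $k$, (\ref{mass}) gives $\sum_{k,n}\mu_{k,n}(y)=\infty$. Choose $m$ such that $y$ belongs to the open set $W=\{\sum_{k,n\le m}\mu_{k,n}>\Lambda\}$. By (\ref{T1}), $\la c_m,U(y')\ra\le-\sum_{k,n\le m}\mu_{k,n}(y')$ for $y'\in D_0$.

ii) Let $(y_0,y_0^*)\in A'$ with $y_0\in V$. Then $te_n^*\in N_C(y_0)$ for $t>0$, so every $(y,y^*)\in A$ satisfies $\la y-y_0,y^*-y_0^*\ra\ge t\la y,e_n^*\ra$. Let $t\to\infty$.
\end{pf}

We now show that the sets $H_k$ stay outside the domain after maximal extension in two situations. In the first they are thin in the directions of $V$.

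\begin{stat}{PROPOSITION 4.5.}
Assume that for all $y\in E$, $k\ge1$, and $r>0$,
\begin{equation}\label{por}
\text{there is } w\in V \text{ with } \|w\|\le r \text{ and } \rho_k(y+w)\ge r/4 .
\end{equation}
Then

i) for every $y\in C$ there are arbitrarily small $w\in V$ with $y+w\in D_0$;

ii) every maximal monotone extension $A$ of $A_0+N_C$ satisfies
\[
D_0\subset D(A)\subset C\setminus\bigcup_kH_k .
\]
\end{stat}

\begin{pf}
i) Fix $j$. For $k=j,j+1,\dots$ choose $w_k\in V$ with $\|w_k\|\le8r_k$ and $\rho_k(y+w_j+\dots+w_k)\ge2r_k$. Let $w=\sum_{k\ge j}w_k$. Since $\sum_{i>k}8r_i\le r_k$, we have $\rho_k(y+w)\ge r_k$ for all $k\ge j$, and $\|w\|\le9r_j$.

ii) By i) with $y=0$, $D_0$ meets $V$, so $D(A)\subset C$. Suppose that $(y,y^*)\in A$ with $y\in\bigcup_kH_k$. Given $\Lambda>0$, take $m,W$ from Lemma 4.4. For small $\lambda>0$ we have $y+\lambda c_m\in W\cap C$, so there are arbitrarily small $w\in V$ with $y'=y+\lambda c_m+w\in W\cap D_0$. By (\ref{QU}),
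\[
0\le\la y'-y,A_0y'-y^*\ra\le-\lambda\Lambda+\bigl(\lambda\|c_m\|+\|w\|\bigr)\bigl(\rho_1(y')+\|y^*\|\bigr).
\]
Let $w\to0$, divide by $\lambda$, and let $\lambda\downarrow0$. We get $\Lambda\le(\rho_1(y)+\|y^*\|)\sup_i\|c_i\|$, which is false for large $\Lambda$.
\end{pf}

In the second situation the hole is a slab, as in the examples of [3,18].

\begin{stat}{PROPOSITION 4.6.}
Let $v\in V$ and $\tau\in E^*$ with $\tau(v)=1$. Let $\alpha<\beta$ and $H_k=H=\{\alpha\le\tau\le\beta\}$ for all $k$. Let $\kappa\ge0$, $\psi(y)=\kappa\|y-\tau(y)v\|$, select $\psi'(y)\in\partial\psi(y)$, and let $A$ be a maximal monotone extension of $A_0+\psi'+N_C$. Then

i) $D(A)=C\setminus H$;

ii) if $\alpha<0<\beta$, then for every $\varepsilon>0$ there is $\zeta\in E^*$ such that
\[
\la y,y^*-\zeta\ra\ge\psi(y)-\varepsilon\quad\text{for all }(y,y^*)\in A .
\]
\end{stat}

\begin{pf}
Notice that $\la v,\psi'(y)\ra=0$, $\la y,\psi'(y)\ra=\psi(y)$, and $\ell:=\sup_y\|\psi'(y)\|<\infty$.

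i) Here $D_0=C\setminus H$ meets $\R v\subset V$, so $C\setminus H\subset D(A)\subset C$. Suppose that $(y,y^*)\in A$ with $y\in H$. We may assume that $\la v,y^*\ra\ge0$; otherwise replace $(v,\tau,\alpha,\beta)$ by $(-v,-\tau,-\beta,-\alpha)$.

Let $s=\beta-\tau(y)\ge0$. Given $\Lambda>0$, take $m,W$ from Lemma 4.4 for the point $y+sv\in C\cap H$, and let $c=c_m-\tau(c_m)v\in C$. For small $\lambda,\theta>0$, the point $y'=y+\lambda c+(s+\theta)v$ lies in $W\cap D_0$ and $\rho_1(y')\le\theta\|v\|$. From (\ref{QU}) and $\la v,y^*\ra\ge0$ we obtain
\[
0\le\la y'-y,A_0y'+\psi'(y')-y^*\ra\le-\lambda\Lambda+\lambda\|c\|(\ell+\|y^*\|)+\theta\|v\|\,\|y'-y\| .
\]
Letting $\theta\downarrow0$ gives $\Lambda\le\|c\|(\ell+\|y^*\|)$. This is false for large $\Lambda$, since $\|c\|$ is bounded independently of $m$.

ii) For $\theta>0$ let $a_+=(\beta+\theta)v$, $a_-=(\alpha-\theta)v$, and $z_\pm=(a_\pm,A_0a_\pm)$. By (\ref{QU}), for $\theta$ small enough,
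\[
p(z_+-z_-)\le2\theta\|v\|^2(\beta-\alpha+2\theta)\le\varepsilon .
\]
Choose $s\in(0,1)$ such that $z=sz_++(1-s)z_-$ has the form $(0,\zeta)$. For every $a\in A_0$,
\[
p(a-z)=s\,p(a-z_+)+(1-s)\,p(a-z_-)-s(1-s)\,p(z_+-z_-)\ge-\varepsilon .
\]
Let $(y,y^*)\in A$. By i), $ty\in D_0$ for $t<1$ close to $1$. The monotonicity of $A$ between $y$ and $ty$ yields
\[
\la y,y^*-\zeta\ra\ge\la y,A_0(ty)-\zeta\ra+\la y,\psi'(ty)\ra\ge-\varepsilon/t+\psi(y).
\]
Let $t\uparrow1$.
\end{pf}

\sect{5. Characterizations of the chain and sum rules}

The next proposition will be applied with $S=R(L)$ and with $S=\hD(B)$. Its conclusions i), ii) provide the qualification constraint, while iii) rules out maximality through Lemma 2.4.

\begin{stat}{PROPOSITION 5.1.}
Let $S\subset Y$ be convex with $0\in S$, and let $Y_0$ be its closed linear span. Assume that

a) there is a bounded set $K$, not relatively weakly compact, such that $\sum_mt_mc_m\in S$ whenever $c_m\in K$, $t_m\ge0$, and $\sum_mt_m\le1$;

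b) $0\in\ic S$ or $Y_0$ has property {\rm(s)};

c) one of the following holds:

\quad c1) $Y_0\ne Y$;

\quad c2) $S$ is dense in $Y$ and is covered by an increasing sequence of closed convex sets $K_k$ with empty interior;

\quad c3) $Y_0=Y$ and $0<\sup_S\tau<\infty$ for some $\tau\in Y^*$.

\noindent Then there are a closed subspace $E\supset S$, a closed convex cone $C\subset E$, $b\in S$, $\tau\in Y^*$, and a maximal monotone $M:Y\rightrightarrows Y^*$ such that

i) $\tau(b)=2$, $\R b\subset C$, and $C-\R_+S=E$;

ii) $C\cap\{\tau<1\}\subset D(M)\subset C$;

iii) $D(M)\cap S\subset\{\tau<1\}$ and $b\in\co D(M)$.
\end{stat}

\begin{pf}
Choose $b\in S$ and $\tau\in Y^*$ with $\tau(b)=2$. In case c3) take $\tau$ bounded above on $S$. In case c1) choose a unit vector $e$ with $\dist(e,Y_0)\ge1/2$, and put $E=Y_0+\R e$, $F=\{b,e\}$, and $K_k=Y_0$ for all $k$. In the other cases put $E=Y$ and $F=\{b\}$.

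It suffices to construct $M$ in $E\times E^*$. Indeed, $\{(y,y^*)\in E\times Y^*;\ (y,y^*|_E)\in M\}$ then has the same domain. It is maximal monotone in $Y\times Y^*$, because the invariance of its values under $E^\perp$ forces every monotonically related pair to lie in $E\times Y^*$.

In case c2) we may assume that $0,b\in K_1$. Separating $K_j$ from a point outside it of norm less than $1/j$, we find $u_j^*$ with $\|u_j^*\|=1$ and $\sup_{K_j}u_j^*\le1/j$. Every weak-star cluster point of $(u_j^*)$ is non-positive on the dense set $S$. Hence $u_j^*\to0$ weakly-star.

Take a triangular system in $E$ from Lemma 4.2, with property i) of that lemma if $Y_0$ has property (s), and with property ii) in case c2). Let $C,V$ be the associated cone and subspace. Then $\R b\subset V\subset C$.

We check that $C-\R_+S=E$. If $0\in\ic S$ then $\R_+S=Y_0$, and $V+Y_0=E$. Otherwise $e_n^*\to0$ weakly-star. For $y\in E$ let
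\[
s_m=\sup_{n\ge m}|\la y,e_n^*\ra|\downarrow0,\qquad u=\sum_m(s_m-s_{m+1})c_m .
\]
By a), $u\in\R_+S$. By (\ref{T1}), $\la u,e_n^*\ra\le-s_n$ for all $n$, so $y+u\in C$. This proves i).

In case c3) use Proposition 4.6 with $v=b/2$, $\alpha=1$, $\beta=\sup_S\tau$, $\kappa=0$. It gives $M$ with $D(M)=C\setminus\{1\le\tau\le\beta\}$. Since $0,\beta b\in D(M)$ and $\beta\ge2$, ii) and iii) hold.

In cases c1), c2) let $H_k=K_k\cap\{\tau\ge1\}$. These sets contain $b$, and $\rho_k\ge\dist(\cdot,K_k)$. In case c1), condition (\ref{por}) holds with one of the vectors $w=\pm re$. In case c2), for $j\ge k$,
\[
\sup_{w\in V,\ \|w\|\le r}\dist(y+w,K_k)\ge\la y,u_j^*\ra+r\|u_j^*|_V\|-1/j .
\]
The upper limit of the right-hand side is at least $r/3$, so (\ref{por}) holds again.

Let $M$ be a maximal monotone extension of $A_0+N_C$. We have $C\cap\{\tau<1\}\subset D_0$, because $\rho_k(y)\ge(1-\tau(y))/\|\tau\|$ for all $k$. Proposition 4.5 ii) now gives ii) and the first part of iii). By Proposition 4.5 i), there is $w\in V$ with $2b+w\in D_0$ and $|\tau(w)|<1$. Then $-w\in D_0$, and $b$ is the midpoint of $2b+w$ and $-w$.
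\end{pf}

\begin{stat}{THEOREM 5.2.}
Let $L:X\to Y$ be linear bounded. Assume that $R(L)$ is closed or that $\overline{R(L)}$ has property {\rm(s)}; the latter holds if $X$ or $Y$ is separable. The following are equivalent:

($\alpha$) the chain rule holds for $L$;

($\beta$) $L^*ML$ is maximal monotone for every maximal monotone $M$ such that $R(L)-D(M)$ is a closed linear subspace;

($\gamma$) $L$ is onto or weakly compact.
\end{stat}

\begin{pf}
Theorem 3.2 gives ($\gamma$)$\Rightarrow$($\alpha$), and (\ref{dom}) gives ($\alpha$)$\Rightarrow$($\beta$).

Suppose that $L$ is neither onto nor weakly compact. Then $S=R(L)$ satisfies a), with $K=L(\mathbb B_X)$, and b). If $R(L)$ is not dense then c1) holds. If it is dense then c2) holds with $K_k=k\overline{L(\mathbb B_X)}$. These sets have empty interior, since otherwise $L$ would be onto, by the proof of the Open Mapping Theorem.

Take $E,C,b,\tau,M$ from Proposition 5.1. Every element of $E$ has the form $s-c$ with $s\in R(L)$, $c\in C$. Subtracting a large multiple of $b$ from both $s$ and $c$, we may assume that $\tau(c)<1$, so that $c\in D(M)$. Hence $R(L)-D(M)=E$.

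The operator $T=L^*ML$ satisfies $0\in D(T)\subset\{L^*\tau<1\}$. Write $b=Lx$. Since $b\in\co D(M)\subset\hD(M)$, for some $y^*$ we have
\[
h_T(x,L^*y^*)\le h_M(b,y^*)<\infty .
\]
As $\la x,L^*\tau\ra=2$, Lemma 2.4 shows that $T$ is not maximal monotone. Thus ($\beta$) fails.
\end{pf}

\begin{stat}{COROLLARY 5.3.}
A linear bounded operator between arbitrary Banach spaces is weakly compact iff the chain rule holds for its restriction to every closed subspace.
\end{stat}

\begin{pf}
The direct implication follows from Theorem 3.2. If $L$ is not weakly compact then, by the Eberlein--\v Smulian Theorem, neither is its restriction to some separable closed subspace $X_0$. For $0\ne y^*\in Y^*$, the restriction of $L$ to $X_0\cap{\rm Ker}\,L^*y^*$ is neither weakly compact nor onto, and Theorem 5.2 applies.
\end{pf}

\emph{Remark 5.4.} The validity of the chain rule is not determined by the spaces. Among the maps $\ell^1\to c_0$, it holds for the inclusion and for every quotient map, and it fails for $(x_n)\mapsto(\sum_{m\ge n}x_m)$. It holds for the embedding $L^\infty(0,1)\to L^1(0,1)$ and fails for the embedding $W^{1,1}(0,1)\to C[0,1]$.

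\begin{stat}{THEOREM 5.5.}
Let $B:X\rightrightarrows X^*$ be maximal monotone. Assume that $\ic D(B)\ne\emptyset$ or that the closed linear span $X_0$ of $D(B)-D(B)$ has property {\rm(s)}; the latter holds if $X$ is separable. The following are equivalent:

($\alpha$) the sum rule holds for $B$;

($\beta$) $A+B$ is maximal monotone for every maximal monotone $A$ with $D(A)\cap D(B)\ne\emptyset$ and $0\in\ic(D(A)-\hD(B))$;

($\gamma$) $B$ is affine skew or $\hD(B)$ is $\sigma$-weakly compact.

\noindent If $\inte D(B)\ne\emptyset$, they are also equivalent to

($\delta$) $A+B$ is maximal monotone for every maximal monotone $A$ with $D(A)\cap\inte D(B)\ne\emptyset$.
\end{stat}

\begin{pf}
Theorem 3.2 and (\ref{dom}) give ($\gamma$)$\Rightarrow$($\alpha$)$\Rightarrow$($\beta$)$\Rightarrow$($\delta$). Suppose that ($\gamma$) fails. We construct an $A$ which violates ($\beta$) and whose domain meets $\inte D(B)$ when that set is non-empty. All the statements are invariant under translations of the graph of $B$.

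\medskip
\emph{Case 1: $D(B)\ne X$.} We apply Proposition 5.1 to $S=\hD(B)$. Place the origin in $\inte D(B)$ if possible, otherwise in $\ic D(B)$ if possible, and otherwise in $D(B)$. By (\ref{dom}), the closed span of $S$ is $X_0$ and b) holds. For large $k$ the set $K_k(B)$ contains $0$ and is not weakly compact, which gives a). For c) there are three possibilities.

If $X_0\ne X$ then c1) holds.

If $S$ is dense then c2) holds with $K_k=K_k(B)$. Indeed, a dense convex set with an interior point is the whole space, and $S=X$ would imply $D(B)=X$ by Theorem 2.2 ($\beta$).

If $X_0=X$ and $S$ is not dense then some $\tau\ne0$ is bounded above on $S$. It is not constant on $D(B)$, so we may require that the origin does not maximize $\tau$ on $D(B)$; this is automatic for the points of $\ic D(B)$. Then c3) holds.

Let $A$ be the operator $M$ of Proposition 5.1. Then $0\in D(A)\cap D(B)$. Every $y\in E$ can be written as $y=c-\lambda s$ with $c\in C$, $\lambda\ge0$, $s\in S$. For small $t\ge0$ we have $tc\in D(A)$ and $t\lambda s\in S$, so $ty\in D(A)-S\subset E$. Hence $0\in\ic(D(A)-\hD(B))$.

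On the other hand, $D(A+B)\subset\{\tau<1\}$ and $b\in\hD(A)\cap\hD(B)$. Since
\[
h_{A+B}(b,u^*+v^*)\le h_A(b,u^*)+h_B(b,v^*),\quad u^*,v^*\in X^*,
\]
we get $b\in\hD(A+B)$. By Lemma 2.4, $A+B$ is not maximal monotone.

\medskip
\emph{Case 2: $D(B)=X$.} Since $\hD(B)=X$ is not $\sigma$-weakly compact, $\mathbb B_X$ is not weakly compact.

There are $z,z'\in B$ with $p(z-z')>0$. Otherwise, after a translation making $(0,0)\in B$, we would have $p(z)=z\cdot z'=0$ for all $z,z'\in B$. The span of $B$ would then be monotone, hence equal to $B$. Being linear with full domain, $B$ would be single-valued and skew, contrary to our assumption.

So we may assume that $(0,0),(x_1,x_1^*)\in B$ with $\gamma=\la x_1,x_1^*\ra>0$. Let $v=2x_1$. For $(d,d^*)\in B$,
\[
\la d,d^*\ra=2\la d-x_1,d^*\ra-\la d-v,d^*\ra\ge2\la d-x_1,x_1^*\ra-\|d-v\|\,\|d^*\| .
\]
By local boundedness, the right-hand side tends to $2\gamma$ as $d\to v$. Hence there is $\eta>0$ such that
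\begin{equation}\label{strict}
\la d,d^*\ra\ge\gamma\quad\text{whenever }(d,d^*)\in B,\ \|d-v\|\le\eta .
\end{equation}
Choose $\tau\in X^*$ with $\tau(v)=1$ and let $\psi(y)=(\gamma/\eta)\|y-\tau(y)v\|$. We claim that
\begin{equation}\label{gain}
\la y,b^*-\tfrac\gamma2\tau\ra+\psi(y)\ge\tfrac\gamma2\quad\text{whenever }(y,b^*)\in B,\ |\tau(y)|>1 .
\end{equation}
We always have $\la y,b^*\ra\ge0$, which settles the case $\tau(y)<-1$. Let $t=\tau(y)>1$ and $d=y/t$. If $\|d-v\|>\eta$ then $\psi(y)\ge\gamma t$. If $\|d-v\|\le\eta$, take $d^*\in Bd$; monotonicity and (\ref{strict}) give $\la y,b^*\ra\ge t\la d,d^*\ra\ge\gamma t$. In both cases (\ref{gain}) follows.

By Lemma 4.2 there is a triangular system in $X$ with $v\in V$. Take $A$ and $\zeta$ from Proposition 4.6 for this $\psi$, the slab $H=\{|\tau|\le1\}$, and $\varepsilon=\gamma/2$. Adding the inequality of Proposition 4.6 ii) to (\ref{gain}) we obtain
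\[
\la y,y^*+b^*-\zeta-\tfrac\gamma2\tau\ra\ge0,\quad y\in D(A),\ y^*\in Ay,\ b^*\in By .
\]
Thus $(0,\zeta+\frac\gamma2\tau)$ is monotonically related to $A+B$, whereas $0\notin D(A)$. So $A+B$ is not maximal monotone. The qualification constraints hold because $D(B)=X$.
\end{pf}

If $B$ is maximal monotone with $D(B)$ closed convex then $\hD(B)=D(B)$ (see [16, Remark 5.8]), and the statement involves only the domains.

\begin{stat}{COROLLARY 5.6.}
Let $X$ be separable and let $B$ be maximal monotone with $D(B)$ closed convex. Then $A+B$ is maximal monotone for every maximal monotone $A$ with $0\in\ic(D(A)-D(B))$ iff $B$ is affine skew or the bounded subsets of $D(B)$ are relatively weakly compact.
\end{stat}

\begin{pf}
By the Baire argument of Theorem 3.2, a closed convex set is $\sigma$-weakly compact iff its bounded subsets are relatively weakly compact. Use the equivalence of ($\beta$) and ($\gamma$) in Theorem 5.5.
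\end{pf}

\emph{Remark 5.7.} In [16, Theorem 5.10 ($\beta$)] both domains are assumed closed convex. Corollary 5.6 tells exactly for which $B$ the assumption on $D(A)$ can be dropped.

\bigskip
\emph{Remark 5.8.} Property (s) was used only to obtain $C-\R_+S=E$ when $0\notin\ic S$. We do not know whether Theorems 5.2 and 5.5 remain true when both of their alternative hypotheses are omitted.

\sect{6. The operators produced by the chain rule}

Qualified compositions are representable by [16, Corollary 5.5], and their representatives can be chosen to have conjugates which are again representatives (compare the dual-representable operators of [17]). The implication ($\alpha$)$\Rightarrow$($\beta$) below is a form of this known fact. The converse shows that nothing more can be said about them.

\begin{stat}{THEOREM 6.1.}
Let $X$ be an arbitrary Banach space and $\emptyset\ne T\subset X\times X^*$. The following are equivalent:

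($\alpha$) $T=L^*ML$ for some Banach space $Y$, some linear bounded $L:X\to Y$, and some maximal monotone $M$ with $0\in\ic(R(L)-D(M))$;

($\beta$) $T$ has a representative $h$ with $h\le h^*$;

($\gamma$) there are a Hilbert space $\mathcal H$ and a maximal monotone operator $M$ in $Y=X\times\mathcal H$ such that, for $Lx=(x,0)$, we have $T=L^*ML$ and $0\in\inte(R(L)-D(M))$.
\end{stat}

\begin{pf}
Clearly ($\gamma$)$\Rightarrow$($\alpha$). Assume ($\alpha$). By (\ref{dom}), Lemma 2.3 applies to both $\varphi_M$ and $h_M$. It shows that $h=(h_M)_L=((\varphi_M)_L)^*$ is lower semicontinuous, that its defining infimum is attained, and that $h^*=(\varphi_M)_L\ge h$. Hence $\{h=p\}=T$ and ($\beta$) holds.

Assume ($\beta$) and let $f=h^*$. Then $f^*=h$ and
\begin{equation}\label{ff}
z\cdot z'\le h(z)+h^*(z')\le f(z)+f(z'),\quad z,z'\in Z .
\end{equation}
Moreover, $f=p$ on $T$. Indeed, for $a\in T$, $z\in Z$, and $0<t<1$,
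\[
(1-t)p(a)+th(z)\ge h(a+t(z-a))\ge p(a)+t\,a\cdot(z-a)+t^2p(z-a).
\]
Letting $t\downarrow0$ gives $a\cdot z-h(z)\le p(a)$, so $p(a)=h(a)\le f(a)\le p(a)$.

Let $\{(z_i,\gamma_i);\ i\in I\}$ be the set of all $(z,\gamma)\in Z\times\R$ with $f(z)<\gamma$. Put
\[
s_i=\gamma_i-f(z_i)>0,\qquad g_i=\gamma_i-p(z_i)>0 .
\]
Let $\mathcal H=\ell^2(I)$, with orthonormal basis $(e_i)$. Identify $Y\times Y^*$ with $Z\times(\mathcal H\times\mathcal H)$, so that $p(z,(w,w^*))=p(z)+\la w,w^*\ra$. Define $u_i=((g_i/s_i)e_i,\,s_ie_i)$ and
\[
M_0=\{(a,(w,0));\ a\in T,\ \|w\|\le1\}\cup\{(z_i,\pm u_i);\ i\in I\}.
\]
We check that $p$ is non-negative on $M_0-M_0$, using (\ref{ff}).
\begin{itemize}
\item For two points of the first kind its value is $p(a-a')=f(a)+f(a')-a\cdot a'\ge0$.
\item For $(z_i,u_i)$ and $(z_i,-u_i)$ it is $4g_i>0$.
\item For $(z_i,\pm u_i)$ and $(z_j,\pm u_j)$ with $i\ne j$ and any signs, it is
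\[
p(z_i-z_j)+g_i+g_j=\gamma_i+\gamma_j-z_i\cdot z_j\ge0 .
\]
\item For $(a,(w,0))$ and $(z_i,\pm u_i)$ it is
\[
p(a-z_i)+g_i\mp s_i\la w,e_i\ra\ge f(a)+f(z_i)-a\cdot z_i\ge0 .
\]
\end{itemize}
Thus $M_0$ is monotone. Let $M$ be a maximal monotone extension of $M_0$. Then $T\subset L^*ML$ and $X\times\mathbb B_{\mathcal H}\subset R(L)-D(M)$.

Conversely, let $z\in L^*ML$, that is, $(z,(0,w^*))\in M$ for some $w^*$. Averaging the monotonicity inequalities between this point and $(z_i,\pm u_i)$ gives $p(z-z_i)+g_i\ge0$, i.e., $z\cdot z_i-\gamma_i\le p(z)$, for all $i$. Therefore $h(z)=f^*(z)\le p(z)$ and $z\in T$.
\end{pf}

\emph{Remark 6.2.} For reflexive $X$, condition ($\beta$) is equivalent to maximality by the theorem of Burachik and Svaiter [4]. In general, the proof of ($\alpha$)$\Rightarrow$($\beta$), with $(h,h^*)$ in place of $(h_M,\varphi_M)$, shows that ($\beta$) is preserved by every composition $T\mapsto L^*TL$ with $0\in\inte(R(L)-D(T))$. Hence ($\beta$) describes the smallest class which contains the maximal monotone operators and is stable under such compositions. Sums are just as general, since in ($\gamma$) the qualified sum $M+N_{X\times\{0\}}$ equals $T\times(\{0\}\times\mathcal H)$.

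\sect{References}

\begin{enumerate}
\item Borwein, J.M.: Maximality of sums of two maximal monotone operators in general Banach space, \emph{Proc. Amer. Math. Soc.} \textbf{135} (2007), 3917--3924.
\item Borwein, J.M. and Yao, L.: Maximality of the sum of a maximally monotone linear relation and a maximally monotone operator, \emph{Set-Valued Var. Anal.} \textbf{21} (2013), 603--616.
\item Bo\c t, R.I.: Failure of Rockafellar's sum conjecture via an explicit non-(FPV) operator, preprint 2026, arXiv:2609.13906.
\item Burachik, R.S. and Svaiter, B.F.: Maximal monotonicity, conjugation and the duality product, \emph{Proc. Amer. Math. Soc.} \textbf{131} (2003), 2379--2383.
\item Fitzpatrick, S.: Representing monotone operators by convex functions, \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.} \textbf{20} (1988), 59--65.
\item Gossez, J.-P.: On the range of a coercive maximal monotone operator in a nonreflexive Banach space, \emph{Proc. Amer. Math. Soc.} \textbf{35} (1972), 88--92.
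\item James, R.C.: Weak compactness and reflexivity, \emph{Israel J. Math.} \textbf{2} (1964), 101--119.
\item Marques Alves, M. and Svaiter, B.F.: Br\o nsted-Rockafellar property and maximality of monotone operators representable by convex functions in non-reflexive Banach spaces, \emph{J. Convex Anal.} \textbf{15} (2008); numbering as in arXiv:0802.1895.
\item Penot, J.-P.: The relevance of convex analysis for the study of monotonicity, \emph{Nonlinear Anal.} \textbf{58} (2004), 855--871.
\item Rockafellar, R.T.: Local boundedness of nonlinear, monotone operators, \emph{Michigan Math. J.} \textbf{16} (1969), 397--407.
\item Rockafellar, R.T.: On the maximality of sums of nonlinear monotone operators, \emph{Trans. Amer. Math. Soc.} \textbf{149} (1970), 75--88.
\item Simons, S.: \emph{Minimax and monotonicity}, Lecture Notes in Mathematics 1693, Springer-Verlag, Berlin, 1998.
\item Simons, S.: Dualized and scaled Fitzpatrick functions, \emph{Proc. Amer. Math. Soc.} \textbf{134} (2006), 2983--2987.
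\item Tanaka, H.: Stochastic differential equations with reflecting boundary condition in convex regions, \emph{Hiroshima Math. J.} \textbf{9} (1979), 163--177.
\item Verona, A. and Verona, M.E.: On Rockafellar's sum theorem in general Banach spaces, \emph{J. Convex Anal.} \textbf{29} (2022), 381--390.
\item Voisei, M.D.: The sum and chain rules for maximal monotone operators, \emph{Set-Valued Anal.} \textbf{16} (2008), 461--476; numbering as in arXiv:math/0609296.
\item Voisei, M.D. and Z\u alinescu, C.: Maximal monotonicity criteria for the composition and the sum under weak interiority conditions, \emph{Math. Program.} \textbf{123} (2010), 265--283.
\item Yang, W.: Nonmaximal sums of maximally monotone operators under Rockafellar's constraint qualification, preprint 2026, arXiv:2609.10487.
\item Z\u alinescu, C.: \emph{Convex analysis in general vector spaces}, World Scientific, River Edge, NJ, 2002.
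\end{enumerate}

\end{document}
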